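\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jac}{Jac}
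\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ctr}{ctr}

\begin{document}
\title{Hecke idempotents and the constancy of monodromy in Eisenstein congruences for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Hecke-theoretic criterion for monodromy not to degenerate in a $p$-adic family of automorphic Galois representations for a unitary or quasisplit classical group. It applies at every finite place not above $p$ and at Eisenstein points for every Levi subgroup, and it is also necessary when the family sees the whole local Hecke algebra. It rests on an analogue of the Schneider--Zink idempotents for these groups.
\end{abstract}
\tableofcontents

\section*{Introduction}

\subsubsection*{The problem}

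Ribet's method starts from a $p$-adic family of Galois representations $\rho_x$ which is generically irreducible and becomes reducible at a point $x_0$. It produces extensions between the constituents of $\rho_{x_0}$. To place these in a Bloch--Kato Selmer group, one has to show that they split on the inertia group at each place $w\nmid p$. The finite part of the action of inertia is constant in the family, so the danger is that the monodromy operator at $w$ may be larger at a general point than at $x_0$. This does happen: a family of modular forms which is Steinberg at some prime can pass through an Eisenstein series of weight $2$.

For automorphic families one would like to rule this out by a condition on the Hecke action at $x_0$, because that action can be influenced by the choice of local section in the Eisenstein series. We find such a condition for unitary and quasisplit classical groups, at every place not above $p$ and at every point of the family.

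\subsubsection*{Past work}

For $GL_n$, Schneider and Zink \cite{SZ} constructed $K$-types whose presence in an irreducible representation bounds its monodromy from above. Bella\"iche and Chenevier \cite[\S 6.5]{BC} used the associated idempotents to solve the problem for unitary groups at split places. At nonsplit places they had to put strong restrictions on the local components, as did Skinner and Urban \cite{SU}.

The best result we know for classical groups, and for unitary groups at nonsplit places, is due to Mundy \cite[Theorem 10.1]{Mu}. He considers a place $v\nmid 2p$ and an Eisenstein point induced from the Levi subgroup $GL_1\times H$. Both the family and the representation of $H$ are assumed to have generic Arthur parameters. He constructs a Hecke operator at $v$ together with an eigenvalue of it on the induced representation. If the family interpolates this eigenvalue, then the monodromy at the classical points outside some proper closed subset is the monodromy at $x_0$. The operator comes from the covers of Miyauchi and Stevens, which accounts for the condition $v\nmid 2$. The proof compares Frobenius weights, and uses that all but two dimensions of $\rho_{x_0}$ are pure of a single weight.

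\subsubsection*{Discussion of the main result}

Let $F$ be a totally real field. Let $G$ be either a unitary group for a CM extension $E/F$, or a quasisplit symplectic or special orthogonal group, in which case $E=F$. Let $N$ be the dimension of the standard representation of $G^\vee$. Fix a finite place $v$ of $F$ and a place $w$ of $E$ above it.

The \emph{inertial type} of a Weil--Deligne representation $(r,\NN)$ for $E_w$ is the isomorphism class of the pair $(r|_{I_{E_w}},\NN)$. We write $t\preceq t'$ if two types have the same representation of inertia and the monodromy of $t$ is a degeneration of that of $t'$ on each isotypic component. An irreducible representation $\pi$ of $G(F_v)$ has a type $t(\pi)$. If $w\nmid p$, a $p$-adic Galois representation $\rho$ has a type $t_w(\rho)$.

We work with the Hecke families $\mc F=(\T,\X,\Sigma,\Psi)$ of \cite{Mu}, recalled in Section \ref{secfam}. Here $\T$ is an algebra of Hecke operators, $\X$ is an affinoid, and $\Sigma$ is a dense set of points $x$ carrying automorphic representations $\pi_x$. The map $\Psi:\T\to\OO(\X)$ interpolates traces. The following summarizes Theorems \ref{thmop} and \ref{thmmain} and Corollary \ref{coreis} in the most important case.

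\begin{theorem*}
\begin{enumerate}[label=(\arabic*)]
\item For every finite place $v$ and every $N$-dimensional inertial type $t$, there is an idempotent matrix $e_t$ with entries in $C_c^\infty(G(F_v))$ such that, for irreducible $\pi$,
\[\pi(e_t)\neq 0\quad\Longleftrightarrow\quad t(\pi)\preceq t.\]
Let $\phi_t$ be the sum of its diagonal entries.
\item Let $v\nmid p$. Let $\mc F$ be a strongly $\Sigma$-generic Hecke family which carries its family of Galois representations, with $\X$ geometrically irreducible. Let $x_0$ be any point of $\X$, put $t=t_w(\rho_{x_0})$, and suppose $\phi_t\in\T$. If $\phi_t$ has a nonzero eigenvalue at $x_0$, then
\[t_w(\rho_x)=t_w(\rho_{x_0})\quad\textrm{for every }x\in\Sigma.\]
If $\T$ contains the whole Hecke algebra at $v$, the converse holds as well.
\item If $x_0$ is Eisenstein, for any parabolic subgroup of $G$, then $\phi_t$ has a nonzero eigenvalue on the corresponding induced representation.
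\end{enumerate}
\end{theorem*}

Thus, compared with \cite[Theorem 10.1]{Mu}, the Levi subgroup is arbitrary, places above $2$ are allowed, there is no exceptional set of classical points, and there is a converse. The operator depends only on the type, and any nonzero eigenvalue will do. The full statement gives more. The upper bound $t(\pi_{x,v})\preceq t$ needs neither Galois representations nor genericity, and equality near $x_0$ needs no purity.

One can take $e_t$ to be a single idempotent unless $t$ has the same representation of inertia as a finite dimensional representation of $G(F_v)$. In that case matrices may be unavoidable (Remark \ref{remsl2}).

There are two limitations. Unlike Mundy's operator, $\phi_t$ is not given by a formula. Also, we take the existence of the Galois pseudorepresentation on $\X$ as a hypothesis. It is used in \cite{Mu} too, and Remark \ref{remgal} explains why we assume it instead of quoting it.

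\subsubsection*{Ideas of the proof}

The Langlands classification attaches to each irreducible representation a discrete series of a Levi subgroup, up to unramified twist. We call this its \emph{class}. Classes are ordered by the way they occur in standard modules, and each upward closed set $Z$ of classes defines an ideal $I_Z$ of the Hecke algebra. Such ideals, and the numerical invariant that controls the order, appear in \cite{SZ} and in work of Solleveld \cite{So1}.

We need $I_Z$ to be generated by the entries of an idempotent matrix, since the rank of an idempotent cannot jump in a family. We prove this in Sections \ref{secstd}--\ref{secidem}, without types. We filter injective representations by inductions of discrete series twisted by polynomials, in analogy with Franke's filtration \cite{Fr}. It follows that the ideals $I_Z$ are idempotent and that their successive quotients are projective. The pattern of this argument is borrowed from the theory of stratified algebras \cite{CPS}; for affine Hecke algebras of type $A$ compare \cite{KX}.

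In Section \ref{secjac} we show that the order on classes is compatible with the order on monodromy. For $GL_n$ this is due to Zelevinsky \cite{Ze}. For classical groups it is a consequence of the $p$-adic Kazhdan--Lusztig conjecture, for which see \cite{So2,AMS}; we give a short direct proof with Jacquet modules.

The Hecke operator then bounds the monodromy of the family from above. Semicontinuity of Galois monodromy, as in \cite[\S 7.8]{BC}, bounds it from below. Purity, used as in \cite{Sa}, removes the exceptional set.

\subsubsection*{Remark on the endoscopic classification}

Sections \ref{secstd}--\ref{secidem} do not use endoscopy. Afterwards we use the local Langlands correspondence for $G(F_v)$, so we depend on \cite{Ar,Mok,KMSW,AGIKMS} just as \cite{Mu} does. A proof of the weighted fundamental lemma on which these rest is given in the recent preprint \cite{HD}.

\subsubsection*{Notation and conventions}

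We fix a prime $p$ and an isomorphism $\C\cong\Qp$, by which we identify the two fields. Representations of groups over local fields are smooth and complex, and a \emph{constituent} is an irreducible subquotient. Both $\Ind_P$ and $\Jac_P$ are normalized. We use freely the geometric lemma, Casselman's criterion, Bernstein's second adjointness, and the fact that the constituents of an induced representation depend only on the Levi factor and not on the parabolic; see \cite{Re}.

\section{Standard modules}
\label{secstd}

In this section and the next two, $\G$ is the group of points of any connected reductive group over a nonarchimedean local field of characteristic $0$. Fix a minimal parabolic subgroup with Levi factor $M_0$. All Levi subgroups will contain $M_0$. For a Levi subgroup $M$, let $\mf a_M^*$ be the real span of its rational characters. It is a subspace of $\mf a_{M_0}^*$, on which we fix a Weyl-invariant inner product. For $\nu\in\mf a_M^*$, let $\sigma_\nu$ be the twist of a representation $\sigma$ of $M$ by $|\nu|$. If $\sigma$ is irreducible, $\re\sigma$ is the $\nu$ for which $\sigma_{-\nu}$ has unitary central character.

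A dominant $\nu\in\mf a_{M_0}^*$ determines a standard parabolic subgroup $P_\nu$, whose Levi factor $M_\nu$ has the roots orthogonal to $\nu$. Let $\bar P_\nu$ be its opposite. For $\tau$ an irreducible tempered representation of $M_\nu$, the standard module $S(\nu,\tau)=\Ind_{P_\nu}\tau_\nu$ has a unique irreducible quotient $L(\nu,\tau)$, and this embeds in $\Ind_{\bar P_\nu}\tau_\nu$. Every irreducible $\pi$ is uniquely of this form \cite[VII.4]{Re}. We write $\nu(\pi)=\nu$.

A representation is \emph{locally finite} if it is a union of subrepresentations of finite length. These form a category $\mc C$ closed under subquotients, extensions and direct sums. For $V\in\mc C$, the module $\Jac_{\bar P_\nu}V$ is the direct sum of its generalized eigenspaces under the split center of $M_\nu$. Let $j_\nu V$ be the summand whose constituents have real part $\nu$. The functor $j_\nu$ is exact.

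\begin{lemma}
\label{lemj}
\begin{enumerate}[label=(\alph*)]
\item We have $j_\nu S(\nu,\tau)=j_\nu L(\nu,\tau)=\tau_\nu$. If $\nu'\ne\nu$ and $\|\nu'\|\le\|\nu\|$, then $j_\nu S(\nu',\tau')=0$.
\item Every constituent $\pi'$ of the kernel of $S(\nu,\tau)\to L(\nu,\tau)$ has $\|\nu(\pi')\|<\|\nu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is standard, but we recall the argument. Let $\|\nu'\|\leq\|\nu\|$. By the geometric lemma, the real part of a constituent of $\Jac_{\bar P_\nu}S(\nu',\tau')$ is the projection to $\mf a_{M_\nu}^*$ of some $s(\nu'+\mu)$. Here $s$ is a Weyl element, and $\mu$ is the real part of a constituent of the Jacquet module of $\tau'$ along $M_{\nu'}\cap s^{-1}\bar P_\nu s$. By Casselman's criterion, $\mu$ is a nonnegative combination of restrictions of roots $\alpha$ with $\langle s\alpha,\nu\rangle<0$, so $\langle s\mu,\nu\rangle\le0$. If the projection equals $\nu$, then $\|\nu\|^2\le\langle s\nu',\nu\rangle$, and hence
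\[\|s\nu'-\nu\|^2\le\|\nu'\|^2-\|\nu\|^2\le0.\]
Since $\nu$ and $\nu'$ are dominant, $\nu'=\nu$ and $s$ is in the Weyl group of $M_\nu$. The corresponding term of the geometric lemma is $\tau'_\nu$. Finally $j_\nu L(\nu,\tau)\neq0$ by Frobenius reciprocity. This proves (a).

For (b), put $\nu'=\nu(\pi')$. Then $j_{\nu'}\pi'\ne0$. If $\|\nu'\|\ge\|\nu\|$, however, (a) shows that $j_{\nu'}$ kills the kernel.
\end{proof}

\begin{definition}
A \emph{class} $\dd=[M,\delta]$ is a pair consisting of a Levi subgroup and an irreducible essentially square integrable representation of it, taken up to conjugation and unramified twist. The class $\dd(\pi)$ of $\pi=L(\nu,\tau)$ is that of a discrete series whose induction to $M_\nu$ contains $\tau$.
\end{definition}

By theorems of Harish-Chandra, $\dd(\pi)$ is well defined and each Bernstein component has finitely many classes \cite[III.4.1, VIII.1.2]{Wa}. Write $[M,\delta]^\vee=[M,\delta^\vee]$. Dualizing the embedding $\pi\subset\Ind_{\bar P_\nu}\tau_\nu$ gives $\dd(\pi^\vee)=\dd(\pi)^\vee$.

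For an irreducible representation $\sigma$ of a Levi subgroup, let $c(\sigma)$ be the squared norm of the real part of its supercuspidal support. Put $a([M,\delta])=c(\delta)$, where $\delta$ is chosen unitary. The real part of the supercuspidal support of such a $\delta$ is orthogonal to $\mf a_M^*$, so
\begin{equation}
\label{eqpyth}
c(\pi)=\|\nu(\pi)\|^2+a(\dd(\pi)).
\end{equation}

\begin{lemma}
\label{lemind}
Let $P$ be a parabolic subgroup with Levi factor $M$, let $\sigma$ be an irreducible representation of $M$, and let $\dd$ be its class, viewed as a class for $\G$. Then $\Ind_P\sigma$ has a constituent of class $\dd$, and its constituents of any other class $\dd'$ have $a(\dd')>a(\dd)$.
\end{lemma}

\begin{proof}
First let $\sigma=\tau_\nu$ with $\tau$ tempered. After conjugating, $\nu$ is dominant and $M\subset M_\nu$. Then $\Ind_P\sigma$ has the same constituents as $\bigoplus S(\nu,\tau')$, where $\tau'$ runs over the irreducible summands of the induction of $\tau$ to $M_\nu$. The $L(\nu,\tau')$ have class $\dd$. The other constituents have larger $a$ by Lemma \ref{lemj}(b) and \eqref{eqpyth}.

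In general, $\sigma$ is the quotient of a standard module $S$ of $M$. The first case applies to $\Ind_PS$ and gives the second assertion. The constituents of $\ker(S\to\sigma)$ have larger $a$ than $\sigma$, so by the second assertion the constituents of their inductions do too. Hence the constituents of class $\dd$ in $\Ind_PS$ come from $\Ind_P\sigma$.
\end{proof}

Let $\le$ be the smallest transitive relation on classes such that $[M,\delta]\le\dd(\pi')$ for every constituent $\pi'$ of every $\Ind_Q\delta$. By Lemma \ref{lemind} it is a partial order, and it is preserved by $\dd\mapsto\dd^\vee$. By the proof of that lemma, it is also generated by the relations $\dd(\pi)\le\dd(\pi')$ for $\pi'$ a constituent of the standard module of $\pi$.

We call a compact open subgroup $K$ \emph{good} if the representations generated by their $K$-fixed vectors form a finite product of Bernstein components. There are arbitrarily small good subgroups. For these, $V\mapsto V^K$ identifies that product with the category of modules over $\HH_K=C_c^\infty(K\backslash\G/K)$. The algebra $\HH_K$ is a finite module over its center $\mf Z$, which is a finitely generated $\C$-algebra. For all this see \cite[\S 3]{Be}. We write $\mc D_K$ for the finite set of classes in these components.

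\section{Injective representations}
\label{secinj}

For a set $Z$ of classes, let $\mc C_Z$ be the category of locally finite representations all of whose constituents have class in $Z$. Let $V_Z$ be the largest subrepresentation of $V$ in $\mc C_Z$. Define $\mc C_{\le b}$, $V_{\le b}$ and $V_{<b}$ in the same way, using the conditions $\|\nu(\pi)\|\le b$ and $\|\nu(\pi)\|<b$. Let $\mc T_\nu$ be the category of locally finite representations of $M_\nu$ whose constituents have the form $\tau_\nu$ with $\tau$ tempered.

These are locally finite Grothendieck categories \cite{Ga}. So injective hulls exist, direct sums of injectives are injective, and every injective is a direct sum of hulls of irreducibles. An object $V$ is injective as soon as $\Hom(-,V)$ is exact on objects of finite length, or as soon as $\Ext^1(\pi,V)=0$ for all irreducible objects $\pi$.

For $V\in\mc C$, let $V\langle\dd\rangle$ be the sum of the subrepresentations of finite length whose cosocle is irreducible of class $\dd$. It is stable under all endomorphisms of $V$, and $V/V\langle\dd\rangle$ has no constituent of class $\dd$. Indeed, if $V_1/V_2$ were one, with $V_2\supset V\langle\dd\rangle$, then a subrepresentation of $V_1$ of minimal length not contained in $V_2$ would have cosocle $V_1/V_2$. Clearly $V\langle\dd\rangle$ maps to zero in every quotient having no constituent of class $\dd$.

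Let $M^1\subset M$ be the subgroup generated by the compact subgroups, and let $\OO_M=\C[M/M^1]$. Let $R_M$ be the space of polynomial functions on the lattice $M/M^1$, with $M$ acting by translation. It is the injective hull of the trivial $\OO_M$-module. The completion $\widehat\OO_M$ at the trivial character acts on it as the ring of power series in the partial derivatives. By Matlis duality, every nonzero element of $\widehat\OO_M$ acts surjectively on $R_M$, and every proper submodule of $R_M$ is killed by a nonzero element.

If $Q$ has Levi factor $M$, put $\mc E_Q(\delta)=\Ind_Q(\delta\otimes\OO_M)^K$. This is an $\HH_K\otimes\OO_M$-module, free of finite rank over $\OO_M$. For every $\OO_M$-module $Y$ we have
\begin{equation}
\label{equniv}
\mc E_Q(\delta)\otimes_{\OO_M}Y=\Ind_Q(\delta\otimes Y)^K.
\end{equation}

\begin{lemma}
\label{lemquot}
Every nonzero quotient of $V=\Ind_Q(\delta\otimes R_M)$ has a constituent of class $\dd=[M,\delta]$.
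\end{lemma}

\begin{proof}
We must show that $V'=V\langle\dd\rangle$ equals $V$. Choose a good $K$ with $\dd\in\mc D_K$, and a basis of $\mc E_Q(\delta)$, so that $V^K=R_M^{\oplus m}$. Some unramified twist of $\delta$ has irreducible induction \cite[IV.2.2]{Wa}. By Burnside's theorem and Nakayama's lemma, the image of $\HH_K\otimes\OO_M$ in $\mathrm M_m(\OO_M)$ therefore contains $f\mathrm M_m(\OO_M)$ for some $f\ne0$. Since $V'$ is stable under $\OO_M$, it follows that $(V')^K\supset(fY)^{\oplus m}$, where $Y\subset R_M$ is the submodule generated by the coordinates of the elements of $(V')^K$.

If $Y\neq R_M$, some nonzero $g\in\widehat\OO_M$ kills $Y$ and hence $V'$. Then $V=gV$ is a quotient of $V/V'$, so it has no constituent of class $\dd$. This contradicts Lemma \ref{lemind}. So $fY=fR_M=R_M$, and $V'=V$.
\end{proof}

\begin{lemma}
\label{lemtemp}
Let $\delta$ be an essentially square integrable representation of $M\subset M_\nu$ with $\re\delta=\nu$. Then the induction of $\delta\otimes R_M$ to $M_\nu$ is injective in $\mc T_\nu$.
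\end{lemma}

\begin{proof}
After twisting we may assume $M_\nu=\G$ and $\nu=0$. The summand with real part $0$ of a Jacquet module of a tempered representation is tempered \cite[III.3.1]{Wa}. So by Frobenius reciprocity we may also assume $M=\G$.

Consider an extension $0\to\delta\otimes R_\G\to V\to\tau\to0$ with $\tau$ irreducible tempered. Let $\Lambda$ be a cocompact lattice in the split center of $\G$. It has finite index in $\G/\G^1$, so $\delta\otimes R_\G$ is an injective $\C[\Lambda]$-module whose eigenvectors form the subspace $\delta$. The sequence therefore splits over $\Lambda$. Let $V'\subset V$ be the eigenspace for the character by which $\Lambda$ acts on $\tau$. Then $V'\to\tau$ is surjective, with kernel $0$ or $\delta$.

In the first case we are done. In the second, $V'$ is tempered by Casselman's criterion. Choose $u_0\in\delta$ and $\lambda_0\in(V')^\vee$ with $\langle u_0,\lambda_0\rangle\ne0$, and consider
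\[(u,\lambda)\longmapsto\int_{\G/\Lambda}\langle gu,\lambda_0\rangle\langle g^{-1}u_0,\lambda\rangle\,dg\qquad(u\in V',\ \lambda\in\delta^\vee).\]
This converges, since the first factor is tempered and the second is a Schwartz function modulo the center \cite[III.1, III.2]{Wa}. The pairing is invariant, and by Schur orthogonality it is nonzero on $\delta\times\delta^\vee$. It gives a retraction $V'\to\delta$, so the extension splits.
\end{proof}

For $\pi=L(\nu,\tau)$, let $\nabla(\pi)$ be the induction through $\bar P_\nu$ of the injective hull of $\tau_\nu$ in $\mc T_\nu$.

Put $b=\|\nu\|$. By Lemma \ref{lemj}, $j_\nu$ maps $\mc C_{\le b}$ to $\mc T_\nu$, while $\Ind_{P_\nu}$ and $\Ind_{\bar P_\nu}$ map $\mc T_\nu$ to $\mc C_{\le b}$. By second adjointness and Frobenius reciprocity, these are the left and right adjoints of $j_\nu$. All three functors are exact, so $j_\nu$ and $\Ind_{\bar P_\nu}$ preserve injectives. The counit $j_\nu\Ind_{\bar P_\nu}\to\mathrm{id}$ is an isomorphism on irreducibles by Lemma \ref{lemj}, and hence on all of $\mc T_\nu$.

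\begin{lemma}
\label{lemnabla}
Let $\pi$ be irreducible of class $\dd$.
\begin{enumerate}[label=(\alph*)]
\item $\nabla(\pi)$ is a direct summand of some $\Ind_Q(\delta\otimes R_M)$ with $[M,\delta]=\dd$. Its constituents have class $\ge\dd$, and each of its nonzero quotients has a constituent of class $\dd$.
\item The socle of $\nabla(\pi)$ is $\pi$. For irreducible $\pi'$, we have $\Ext^1(\pi',\nabla(\pi))=0$ unless $\dd(\pi')<\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemmas \ref{lemtemp} and \ref{lemquot}. The adjunction shows that $\nabla(\pi)$ has socle $\pi$ and is injective in $\mc C_{\le b}$, where $b=\|\nu(\pi)\|$. So in (b) we may assume that $\pi'=L(\nu',\tau')$ with $\|\nu'\|>b$. Then $j_{\nu'}\nabla(\pi)=0$, and second adjointness gives $\Ext^1(S(\nu',\tau'),\nabla(\pi))=0$. Hence $\Ext^1(\pi',\nabla(\pi))$ is a quotient of $\Hom(S',\nabla(\pi))$, where $S'$ is the kernel of $S(\nu',\tau')\to\pi'$. If this is nonzero, $\pi$ is a constituent of $S'$. Then $\dd(\pi')\le\dd$, and the inequality is strict by \eqref{eqpyth}.
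\end{proof}

Call a representation \emph{$\dd$-costandard} if it is a direct sum, possibly empty, of representations $\nabla(\pi)$ with $\dd(\pi)=\dd$.

\begin{proposition}
\label{propfilt}
Let $K$ be good and let $Z\subset\mc D_K$ be upward closed. Let $\dd$ be a minimal element of $Z$, and put $Z'=Z\setminus\{\dd\}$. If $V$ is injective in $\mc C_{\mc D_K}$, then $V_Z/V_{Z'}$ is $\dd$-costandard. In particular it is injective in $\mc C_Z$.
\end{proposition}

\begin{proof}
\textit{Step 1}. Decomposing under $\mf Z$, we may assume that all constituents of $V$ have the same supercuspidal support. Only finitely many irreducibles are then involved. For $b\ge0$, consider the map given by the units of adjunction,
\[u:V_{\le b}\longrightarrow\bigoplus_{\|\nu\|=b}\Ind_{\bar P_\nu}j_\nu V_{\le b}.\]
Since $V_{\le b}$ is injective in $\mc C_{\le b}$, each $j_\nu V_{\le b}$ is injective in $\mc T_\nu$. So the target is a direct sum of representations $\nabla(\pi)$ with $\|\nu(\pi)\|=b$.

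Each $j_\nu(u)$ with $\|\nu\|=b$ is an isomorphism, so all constituents of the kernel and cokernel of $u$ have $\|\nu\|<b$. By Lemma \ref{lemnabla}(b), the kernel is exactly $V_{<b}$. By \eqref{eqpyth}, the cokernel has no constituent in the class of any of the $\pi$ above, so it vanishes by Lemma \ref{lemnabla}(a).

Enumerate $\mc D_K$ as $\dd_1,\dd_2,\dotsc$ with $a$ nonincreasing. Letting $b$ increase and using \eqref{eqpyth} again, we obtain an increasing filtration of $V$ whose $i$th quotient is $\dd_i$-costandard.

\textit{Step 2}. We claim that such a filtration exists for every enumeration in which larger classes precede smaller ones. Any two such enumerations are connected by exchanges of adjacent incomparable elements. So suppose $\dd_i$ and $\dd_{i+1}$ are incomparable, and let $Y$ be the set of classes which are not $<\dd_i$. By Lemma \ref{lemnabla}, the $i$th and $(i+1)$st quotients lie in $\mc C_Y$, and the $i$th is injective there. The extension between them splits, so they can be exchanged.

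\textit{Step 3}. Choose such an enumeration which lists $Z'$ first, then $\dd$, then the rest. The step of the filtration ending with $\dd$ lies in $\mc C_Z$. The quotient of $V$ by it has no irreducible subrepresentation in $\mc C_Z$, by the description of socles in Lemma \ref{lemnabla}(b). So this step is $V_Z$. In the same way, the preceding step is $V_{Z'}$. The last assertion follows from Lemma \ref{lemnabla}(b).
\end{proof}

\section{Idempotents}
\label{secidem}

If $e$ is an $n\times n$ matrix of Hecke operators, $\pi(e)$ denotes the endomorphism of $\pi^{\oplus n}$ that it defines.

\begin{theorem}
\label{thmidem}
Let $K$ be good and let $Z\subset\mc D_K$ be upward closed. There is an idempotent $e\in\mathrm M_n(\HH_K)$, for some $n$, such that an irreducible $\pi$ has $\pi(e)\ne0$ if and only if $\dd(\pi)\in\mc D_K\setminus Z$.
\end{theorem}

\begin{proof}
We identify representations with $\HH_K$-modules. Let $\mf p_\dd\subset\HH_K$ be the common annihilator of all the $\Ind_Q\delta$ with $[M,\delta]=\dd$. Equivalently, it is the common annihilator of the modules $\mc E_Q(\delta)$, of which there are finitely many up to $\HH_K$-isomorphism. By \eqref{equniv} it kills every $\dd$-costandard representation. For upward closed $Z$ put $I_Z=\bigcap_{\dd\in Z}\mf p_\dd$, with $I_\emptyset=\HH_K$. Whenever $Z$ is nonempty, $\dd$ and $Z'$ will be as in Proposition \ref{propfilt}.

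\textit{Step 1}. We show that a simple module $X$ killed by $I_Z$ has class in $Z$. Since the annihilator of $X$ is prime, it contains the annihilator of a single $\mc E=\mc E_Q(\delta)$ with $[M,\delta]\in Z$. The quotient of $\HH_K$ by the latter embeds in a finite power of $\mc E$, so $X$ is a subquotient of $\mc E$.

Parabolic induction preserves finite generation \cite[\S 3]{Be}, so $\mc E$ is finite over $\mf Z$. Let $\mf m\subset\mf Z$ be the maximal ideal killing $X$. By the Artin--Rees lemma, $X$ is a subquotient of $\mc E/\mf m^i\mc E$ for some $i$. This is a finite dimensional $\HH_K\otimes\OO_M$-module, hence a quotient of $\mc E\otimes_{\OO_M}Y$ for some $Y$ of finite length. By \eqref{equniv}, $X$ is a constituent of the induction of an unramified twist of $\delta$. So its class is $\ge[M,\delta]$ and lies in $Z$.

\textit{Step 2}. We show by induction on $\#Z$ that $I_Z$ kills every object of $\mc C_Z$. It suffices to treat $V_Z$ for $V$ injective. By Proposition \ref{propfilt} and Lemma \ref{lemnabla}(a),
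\[V_Z=V_{Z'}+V_Z\langle\dd\rangle.\]
The first term is killed by $I_{Z'}$. Let $X\subset V_Z$ have finite length and irreducible cosocle $\pi$ of class $\dd$. Then $X^\vee$ lies in $\mc C_{Z^\vee}$ and has socle $\pi^\vee$. Since $\nabla(\pi^\vee)$ is injective in that category, $X^\vee$ embeds in it and is killed by $\mf p_{\dd^\vee}$. The anti-involution induced by $g\mapsto g^{-1}$ exchanges $\mf p_\dd$ and $\mf p_{\dd^\vee}$, so $\mf p_\dd$ kills $X$. Thus $I_Z=I_{Z'}\cap\mf p_\dd$ kills $V_Z$.

\textit{Step 3}. By Krull's intersection theorem, a finite $\mf Z$-module $Y$ satisfies $\bigcap\mf aY=0$, where $\mf a$ runs over the ideals of finite codimension. So an element of a quotient algebra of $\HH_K$ which kills all its finite dimensional modules is zero. By Step 1, the finite dimensional modules of $\HH_K/I_Z^2$ lie in $\mc C_Z$. Step 2 therefore gives
\[I_Z^2=I_Z\qquad\textrm{and}\qquad I_{\mc D_K}=0.\]

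\textit{Step 4}. We show that $J=I_{Z'}/I_Z$ is a projective right module over $A=\HH_K/I_Z$.

For a finitely generated right $\HH_K$-module $Y$, let $Y^\circ$ be the space of linear forms which vanish on some $\mf aY$, with $\mf a$ as above. It is a locally finite left module, and $Y\mapsto Y^\circ$ is exact by Artin--Rees. For a finite dimensional left module $X$, the space $\Hom(X,Y^\circ)$ is the dual of $Y\otimes_{\HH_K}X$. In particular $V=\HH_K^\circ$ is injective in $\mc C_{\mc D_K}$.

By Steps 1 and 2, $V_Z=(\HH_K/I_Z)^\circ$, and likewise for $Z'$. So $J^\circ=V_Z/V_{Z'}$, which is injective in $\mc C_Z$ by Proposition \ref{propfilt}. This says that $J\otimes_A-$ is exact on finite dimensional $A$-modules.

Now let $X\subset X'$ be finitely generated $A$-modules. The kernel of $J\otimes_AX\to J\otimes_AX'$ maps to zero in $J\otimes_A\big(X/(X\cap\mf a^iX')\big)$ for all $\mf a$ and $i$. By Artin--Rees it lies in $\mf a(J\otimes_AX)$ for every $\mf a$, so it vanishes. Thus $J$ is flat. Being finitely generated over a Noetherian ring, it is projective.

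\textit{Step 5}. The \emph{trace ideal} of a finitely generated projective module $eA^{\oplus n}$ is the sum of the images of its homomorphisms to $A$. It is the two-sided ideal generated by the entries of $e$. Keep $A$ and $J$ as in Step 4, and let $I\supset J$ be an ideal of $A$. We claim that if $I/J$ is the trace ideal of a finitely generated projective right $A/J$-module $\bar{\mc P}$, then $I$ is the trace ideal of a finitely generated projective right $A$-module.

Write $\bar{\mc P}\oplus\bar{\mc P}'=(A/J)^{\oplus m}$, and let $\mc P$ be the preimage of $\bar{\mc P}$ in $A^{\oplus m}$. By Step 4, $A^{\oplus m}/\mc P=\bar{\mc P}'$ has projective dimension at most $1$, so $\mc P$ is projective. Since $J^2=J$, we have $\mc PJ=J^{\oplus m}$, and hence $\mc P/\mc PJ=\bar{\mc P}$. So the trace ideal of $\mc P$ maps onto $I/J$. The trace ideal of $J$ is $J$, again because $J^2=J$. Thus $\mc P\oplus J$ has trace ideal $I$, as claimed.

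Finally, join the given $Z$ to $\mc D_K$ by a chain of upward closed sets, adding one class at a time. Start from the zero module over $\HH_K/I_Z$ and apply the claim along the chain. We find an idempotent matrix $e$ over $\HH_K$ whose entries generate $I_Z$. By Steps 1 and 2 it has the required property.
\end{proof}

\begin{proposition}
\label{propone}
In Theorem \ref{thmidem}, suppose that the Bernstein components meeting $\mc D_K\setminus Z$ contain no finite dimensional irreducible representation. Then $e$ may be replaced by a single idempotent of $\HH=C_c^\infty(\G)$, possibly of smaller level.
\end{proposition}

\begin{proof}
The representation $\mc P=\HH^{\oplus n}e$ is finitely generated and projective, and it lies in the product $\mf S$ of these components. The numbers $\dim\Hom(\mc P,\pi)=\rk\pi(e)$ are bounded, say by $B$. It suffices to show that $\mc P$ is generated by one vector. For then it is a summand of some $C_c^\infty(\G/K')$, hence of the form $\HH e'$.

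Put $m=B+\dim\mf Z$. For good $K'\subset K$, let $\mf b_{K'}$ be the ideal of $\HH$ generated by the values on $\HH_{K'}$ of the standard polynomial of degree $2m$. By the Amitsur--Levitzki theorem, it kills an irreducible $\pi$ exactly when $\dim\pi^{K'}\le m$. These ideals increase as $K'$ shrinks, and their union kills no irreducible in $\mf S$. So the union contains the factor of $\HH$ belonging to $\mf S$. That factor is generated as an ideal by one element, so it lies in a single $\mf b_{K'}$. Then $\dim\pi^{K'}>m$ for all irreducible $\pi$ in $\mf S$.

Choose a finite dimensional subspace $W$ generating $\mc P^{K'}$ over $\mf Z$. Let $\mc B\subset\operatorname{Spec}\mf Z\times W$ be the locus of pairs $(\mf m,u)$ for which $u$ does not generate $\mc P^{K'}/\mf m\mc P^{K'}$ over $\HH_{K'}$. It is closed, being the support of a coherent cokernel. If $(\mf m,u)\in\mc B$, then $g(u)=0$ for some nonzero $g:\mc P\to\pi$, where $\pi$ is one of the finitely many irreducibles killed by $\mf m$. As $g(W)=\pi^{K'}$, the fiber of $\mc B$ over $\mf m$ has codimension greater than $m-B=\dim\mf Z$ in $W$. So $\dim\mc B<\dim W$, and any $u$ outside the projection of $\mc B$ generates $\mc P$.
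\end{proof}

\section{Parameters and Jacquet modules}
\label{secjac}

From now on $G$, $F$, $E$ and $N$ are as in the introduction. Let $v$ be any finite place of $F$, let $w$ be a place of $E$ above it, and take $\G=G(F_v)$. If $G$ is unitary and $v$ splits, we identify $\G$ with $GL_N(E_w)$.

\begin{definition}
Let $t=(r|_{I_{E_w}},\NN)$ and $t'=(r'|_{I_{E_w}},\NN')$ be inertial types. For an irreducible representation $\theta$ of $I_{E_w}$, let $\NN[\theta]$ be the restriction of $\NN$ to the $\theta$-isotypic component. We write $t\preceq t'$ if $r|_{I_{E_w}}\cong r'|_{I_{E_w}}$ and $\rk\NN[\theta]^j\le\rk\NN'[\theta]^j$ for all $\theta$ and $j$.
\end{definition}

This is a partial order. Equality means that $\NN[\theta]$ and $\NN'[\theta]$ are conjugate for every $\theta$, which is the relation in the conclusion of \cite[Theorem 10.1]{Mu}. Summing over $\theta$, we see that
\begin{equation}
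\label{eqtotal}
t\preceq t'\ \textrm{ and }\ \rk\NN^j\ge\rk(\NN')^j\textrm{ for all }j\quad\Longrightarrow\quad t=t'.
\end{equation}

The local Langlands correspondence and the standard representation attach to each irreducible $\pi$ an $N$-dimensional Weil--Deligne representation $(r_\pi,\NN_\pi)$ for $E_w$. Its type is $t(\pi)$. It is described by a multiset $\mf m(\pi)$ of segments $\Delta=\{\alpha,\alpha|\cdot|,\dotsc,\alpha|\cdot|^j\}$ of supercuspidal representations of general linear groups over $E_w$. We write $\delta(\Delta)$ for the essentially square integrable representation attached to $\Delta$, and $\Delta^*$ for the (conjugate-)dual segment. The center $\ctr\Delta$ is the mean of the real exponents of the members of $\Delta$.

Suppose $\G$ is not a general linear group. We use the stabilizers of arbitrary flags of isotropic subspaces as parabolic subgroups, and allow the classical factor of a Levi subgroup to be the split $SO_2$. With this convention the even orthogonal case needs no separate treatment. We need two properties of the correspondence.
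\begin{enumerate}[label=(P\arabic*)]
\item We have $\mf m(\pi)^*=\mf m(\pi)$, and if $\pi$ is tempered then all its segments have center $0$. Let $\tau$ be tempered and let
\begin{equation}
\label{eqstd}
\Pi=\delta(\Delta_1)\times\dotsb\times\delta(\Delta_s)\rtimes\tau.
\end{equation}
Suppose either that all $\ctr\Delta_i=0$ and $\pi$ is a summand of $\Pi$, or that $\ctr\Delta_1\ge\dotsb\ge\ctr\Delta_s>0$ and $\pi$ is the Langlands quotient of $\Pi$. Then $\mf m(\pi)=\mf m(\tau)+\sum_i(\Delta_i+\Delta_i^*)$.
\item The representation $r_\pi$ depends only on the supercuspidal support of $\pi$.
\end{enumerate}
The first is part of the construction of the correspondence. For the second see \cite{Moe,MR}, and also \cite{Mou}, \cite[\S 7]{DHKM} and \cite{AMS}. By (P1) and its analogue for $GL_N$, the type $t(\pi)$ depends only on the class $\dd$ of $\pi$. We denote it by $t(\dd)$.

\begin{proposition}
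\label{propclosure}
If $\dd\le\dd'$, then $t(\dd)\preceq t(\dd')$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the standard module of $\pi$, written as in \eqref{eqstd}, and let $\pi'$ be a constituent of it. We must show that $t(\pi)\preceq t(\pi')$. By (P2), $r_\pi=r_{\pi'}$. If $r_\alpha$ is the parameter of a supercuspidal $\alpha$, then
\[\rk\NN_\pi[\theta]^j=\sum_\alpha\dim r_\alpha[\theta]\cdot\#\{\Delta\in\mf m(\pi):\alpha\in\Delta,\ \alpha|\cdot|^j\in\Delta\}.\]
So fix $\alpha$ and $\beta=\alpha|\cdot|^j$ with $j\ge1$, and let $\gamma$ be the mean of their real exponents. It suffices to show that at least as many segments contain both $\alpha$ and $\beta$ in $\mf m(\pi')$ as in $\mf m(\pi)$. Replacing $(\alpha,\beta)$ by $(\beta^*,\alpha^*)$ if necessary, we may assume $\gamma\le0$.

Let $d(\pi)$ be the number of segments of $\mf m(\pi)$ containing $\alpha$ but not $\beta$. The number of segments containing $\alpha$ is the same for $\pi$ and $\pi'$, so we must prove $d(\pi')\le d(\pi)$. We will use two evident facts.
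\begin{enumerate}[label=(\roman*)]
\item A segment of center $\ge\gamma$ which contains $\alpha$ also contains $\beta$.
\item A segment of center $<\gamma$ which contains $\beta$ also contains $\alpha$.
\end{enumerate}
For a representation $V$ of a classical group, consider the constituents $\pi_1\boxtimes\pi_2$ of its Jacquet modules along stabilizers of isotropic subspaces, where $\pi_1$ is the general linear factor. Let $\mc S(V)$ be the set of supercuspidal supports of these $\pi_1$, including the empty support. For a multiset $\mathsf s$, let $\ell(\mathsf s)$ be the multiplicity of $\alpha$ in it minus that of $\beta$.

\textit{Step 1}. We show that $\ell\le0$ on $\mc S(\tau)$. By the Langlands classification, $\pi_1$ embeds in some $\delta(\Gamma_1)\times\dotsb\times\delta(\Gamma_m)$ with $\ctr\Gamma_1\le\dotsb\le\ctr\Gamma_m$. By transitivity, some Jacquet module of $\tau$ has a constituent $\delta(\Gamma_1)\boxtimes\pi_3$. Casselman's criterion gives $\ctr\Gamma_1\ge0$. So every $\Gamma_i$ has center $\ge\gamma$, and (i) applies.

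\textit{Step 2}. We show that $\ell\le d(\pi)$ on $\mc S(\Pi)$. A \emph{top part} of a segment is the subset, possibly empty, of members with exponent above some bound. A nonzero Jacquet module of $\delta(\Delta)$ along the stabilizer of a subspace has the form $\delta(\Delta')\boxtimes\delta(\Delta\setminus\Delta')$ with $\Delta'$ a top part \cite[9.5]{Ze}. We apply the geometric lemma in the form given by Tadi\'c \cite{Tad}. For a Levi subgroup $GL(Y)\times G(V_0)$, its terms are indexed by isotropic subspaces $X$ with
\[X=(X\cap Y)\oplus(X\cap V_0)\oplus(X\cap Y^*).\]
Arguing by induction on $s$, we find that each element of $\mc S(\Pi)$ is the sum of a top part of each $\Delta_i$, a top part of each $\Delta_i^*$, and an element of $\mc S(\tau)$. A top part of $\Delta$ has $\ell\le1$, and equality forces $\alpha\in\Delta$ and $\beta\notin\Delta$. The bound now follows from Step 1 and (P1).

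\textit{Step 3}. We show that $\ell$ takes the value $d(\pi')$ on $\mc S(\pi')$. If $\Delta_i'$ and $\tau'$ are the Langlands data of $\pi'$, then $\pi'$ embeds in $\delta(\Delta_1'^*)\times\delta(\Delta_2'^*)\times\dotsb\rtimes\tau'$, where the centers are negative and nondecreasing. As $\gamma\le0$, the segments of $\mf m(\pi')$ of center $<\gamma$ form an initial string of this product. By Frobenius reciprocity, their sum $\mathsf s$ lies in $\mc S(\pi')$. By (i) and (ii), $\ell(\mathsf s)=d(\pi')$.

Since $\mc S(\pi')\subset\mc S(\Pi)$, we conclude that $d(\pi')\le d(\pi)$. For $\G=GL_N(E_w)$ the same argument applies, with no $\tau$, no dual segments and no condition on $\gamma$.
\end{proof}

\section{Inertial types and Hecke operators}

\begin{theorem}
\label{thmop}
Let $t$ be an $N$-dimensional inertial type for $E_w$. There are a compact open subgroup $K_t\subset G(F_v)$ and an idempotent $e_t\in\mathrm M_n(\HH_{K_t})$ with the following properties. Let $\phi_t$ be the sum of the diagonal entries of $e_t$, and let $\pi$ be irreducible.
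\begin{enumerate}[label=(\alph*)]
\item If $t(\pi)\preceq t$, then $\tr\pi(\phi_t)=\rk\pi(e_t)$ is a positive integer.
\item Otherwise $\pi(e_t)=0$, and in particular $\pi(\phi_t)=0$.
\end{enumerate}
If no finite dimensional irreducible representation of $G(F_v)$ has the same representation of inertia as $t$, we may take $n=1$, so that $\phi_t$ is itself idempotent.
\end{theorem}

\begin{proof}
Only finitely many classes have a given representation of inertia. Indeed, there are finitely many possibilities up to unramified twist for each segment of the parameter. In each twist class only finitely many segments are (conjugate-)self dual, as those of a discrete parameter of a classical group must be. Finally, $L$-packets are finite.

Choose a good $K_t$ such that $\mc D_{K_t}$ contains all classes with $t(\dd)\preceq t$. The set of the remaining classes in $\mc D_{K_t}$ is upward closed by Proposition \ref{propclosure}. Apply Theorem \ref{thmidem} to it.

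The class of the supercuspidal support is the least class in its Bernstein component. So by Proposition \ref{propclosure}, the representation of inertia is constant on the component. The last assertion therefore follows from Proposition \ref{propone}.
\end{proof}

\begin{remark}
\label{remsl2}
One cannot always take $n=1$. Let $G=Sp_2=SL_2$, and let $t$ be unramified with $\NN=0$. The principal series of the nontrivial unramified quadratic character has two constituents, both of type $t$. A single idempotent which is nonzero on both has trace at least $2$ on that principal series, and hence on every unramified principal series. Its trace on the trivial representation is at most $1$, so it is nonzero on the Steinberg representation.
\end{remark}

\section{Hecke families and Galois representations}
\label{secfam}

The following is \cite[Definition 6.1]{Mu}, except that we allow a coefficient field and omit conditions that we do not need. The definition there has $k=\Q_p$, and passing to the reduced space changes nothing.

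\begin{definition}
Let $k\subset\Qp$ be a finite extension of $\Q_p$, and let $K_f\subset G(\A_{F,f})$ be a factorizable compact open subgroup. A \emph{Hecke family} $\mc F=(\T,\X,\Sigma,\Psi)$ of level $K_f$ consists of
\begin{itemize}
\item a unital $\Q_p$-subalgebra $\T\subset C_c^\infty(K_f\backslash G(\A_{F,f})/K_f,\Qp)$,
\item a reduced affinoid $\X$ over $k$ and a Zariski dense set $\Sigma\subset\X(\Qp)$,
\item a $\Q_p$-linear map $\Psi:\T\to\OO(\X)$.
\end{itemize}
For each $x\in\Sigma$ we require an automorphic representation $\pi_x$, and a nonzero summand $V_x$ of the semisimplification of $\pi_{x,f}^{K_f}$ under $\T$, such that $\Psi(\phi)(x)=\tr(\phi|V_x)$ for all $\phi\in\T$.
\end{definition}

We regard an operator at $v$ as a global one by tensoring with the unit away from $v$. We call $\mc F$ \emph{full at $v$} if the $\Qp$-span of $\T$ contains $\HH_{K_{f,v}}$. We say that $\phi\in\T$ \emph{has a nonzero eigenvalue at} $y\in\X(\Qp)$ if $\Psi(\phi^j)(y)\neq0$ for some $j\ge1$. When $\Psi$ specializes at $y$ to the trace of a finite dimensional module, as it does at the Eisenstein points of \cite{Mu}, this has its usual meaning.

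A continuous $N$-dimensional pseudorepresentation $T:G_E\to\OO(\X)$ gives a semisimple representation $\rho_y$ at each $y\in\X(\Qp)$. For $w\nmid p$, let $(r_y,\NN_y)$ be its Weil--Deligne representation at $w$, and let $t_w(\rho_y)$ be its type.

\begin{definition}
We say that $\mc F$ is \emph{Galois at $w$} if it is equipped with such a $T$ satisfying $t_w(\rho_x)\preceq t(\pi_{x,v})$ for all $x\in\Sigma$.
\end{definition}

\begin{remark}
\label{remgal}
In practice $T$ interpolates the Galois representations $\rho_{\pi_x}$ attached to the $\pi_x$; we then say that $\mc F$ \emph{carries its family of Galois representations}. Such a $T$ is obtained in \cite[Proposition 7.1]{Mu} from \cite[Proposition 7.1.1]{Ch}. That result needs the spherical eigenvalues to lie in a compact subring of $\OO(\X)$, as they do for Hida families and eigenvarieties. The ring of all power bounded elements, which is used in \cite{Mu}, is not compact when $\dim\X>0$. This is why we make $T$ a hypothesis.

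Given this $T$, the inequality is a weak form of local-global compatibility. Recall that $\mc F$ is \emph{strongly $\Sigma$-generic} if each $\pi_x$ is discrete and cohomological, is $\mathrm{Std}$-regular in the even orthogonal case, and has as parameter a sum of (conjugate-)self dual cuspidal representations with trivial Arthur $SL_2$. In that case $t_w(\rho_x)=t(\pi_{x,v})$ and $(r_x,\NN_x)$ is pure \cite[Theorem 5.1, Proposition 5.2]{Mu}; see also \cite{Ca}. For $G$ symplectic or odd orthogonal, the inequality holds for all discrete cohomological $\pi_x$, generic or not. This is because the $L$-parameter of a member of an Arthur packet $\Pi_\psi$ dominates $\phi_\psi$ in the closure order \cite{HLLZ}.
\end{remark}

The next lemma is essentially contained in \cite[\S 7.8]{BC} and \cite{Sa}. We prove it in the form we need.

\begin{lemma}
\label{lemgal}
Let $\X$ be irreducible, let $T$ be as above, and let $w\nmid p$.
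\begin{enumerate}[label=(\alph*)]
\item For all $j$ and $m$, the locus where $\rk\NN_y^j\le m$ is Zariski closed.
\item If $\X$ is geometrically irreducible, there is a type $t_\X$ with $t_w(\rho_y)\preceq t_\X$ for all $y$. Equality holds on a nonempty Zariski open set, and at every $y$ where $(r_y,\NN_y)$ is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\OO(\X)$, and let $\Omega$ be an algebraic closure of its fraction field. By \cite{Tay}, $T$ is the trace of a semisimple $\rho:G_E\to GL_N(\Omega)$. For a ring $A\subset B\subset\Omega$, let $R_B$ be the $B$-span of $\rho(G_E)$. Suppose $y$ is extended to a homomorphism $B\to\Qp$. Since the trace form of a semisimple matrix algebra is nondegenerate, $\rho_y$ extends to a ring homomorphism on $R_B$ with $\tr\rho_y(h)=y(\tr h)$. For $h\in R_B$ we claim that
\begin{equation}
\label{eqrank}
\rk\rho_y(h)\le m\quad\Longleftrightarrow\quad y\big(\tr\textstyle\bigwedge^{m+1}(hh')\big)=0\ \textrm{ for all }h'\in R_B.
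\end{equation}
One direction is clear. For the other, the vanishing extends by Zariski density to all $h'$ in the semisimple algebra spanned by $\rho_y(G_E)$. There we can choose $h'$ so that $\rho_y(h)h'$ is an idempotent of the same rank as $\rho_y(h)$, and the claim follows. The same criterion without $y$ computes $\rk h$. Hence $\rk\rho_y(h)\le\rk h$, and for $h\in R_A$ equality holds on a nonempty Zariski open set.

Pairing with finitely many elements of $G_E$ embeds $R_A$ in a finite free $A$-module. So $R_A$ is finite over $A$, and $\rho:G_E\to R_A^\times$ is continuous. Grothendieck's monodromy theorem holds in such algebras \cite[Lemma 7.8.14]{BC}. It gives a Weil--Deligne representation $(r,\NN)$ with values in $R_A$ which specializes to each $(r_y,\NN_y)$. Part (a) is \eqref{eqrank} for $h=\NN^j$.

For (b), enlarge $k$ so that the central idempotents $\varepsilon_\theta$ of the finite group $r(I_{E_w})$ lie in $R_A$. Let $t_\X$ be the type of $(r,\NN)$. The rank of an idempotent is its trace, so it does not change under specialization. Taking $h=\varepsilon_\theta\NN^j$ now gives everything but the assertion on purity.

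Suppose $(r_y,\NN_y)$ is pure. Extend $y$ to the integral closure of $A$ in $\Omega$, and let $B$ be the localization at the kernel. Let $\Phi$ be the image under $r$ of a positive power of an arithmetic Frobenius, chosen to commute with $r(I_{E_w})$. The eigenvalues of $\Phi$ lie in $B$. Give each the weight of its image under $y$, shifted so that $(r_y,\NN_y)$ is pure of weight $0$. Eigenvalues of different weights differ by units, so the projectors $p_i$ onto the parts of weight $i$ lie in $B[\Phi]$. The operator $\NN$ raises weights by $2$.

Put $d_i=\rk(\varepsilon_\theta p_i)=\rk\rho_y(\varepsilon_\theta p_i)$. Purity says that $\rk\rho_y(\NN^i\varepsilon_\theta p_{-i})=d_{-i}=d_i$ for $i\ge0$. Since ranks can only drop under specialization, $\NN^i$ also maps the image of $\varepsilon_\theta p_{-i}$ isomorphically onto that of $\varepsilon_\theta p_i$. So both $\NN[\theta]$ and $\NN_y[\theta]$ have $d_i-d_{i+2}$ Jordan blocks of size $i+1$.
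\end{proof}

\section{Constancy of monodromy}

We can now state the main theorem in full.

\begin{theorem}
\label{thmmain}
Let $v$ be any finite place of $F$, let $w$ be a place of $E$ above it, and let $t$ be an $N$-dimensional inertial type for $E_w$. Let $K_t$, $e_t$ and $\phi_t$ be as in Theorem \ref{thmop}. Let $\mc F=(\T,\X,\Sigma,\Psi)$ be a Hecke family of level $K_f$, with $\X$ irreducible, $K_{f,v}\subset K_t$ and $\phi_t\in\T$. Let $x_0\in\X(\Qp)$ be any point, and consider the condition
\begin{equation}
\phi_t\textrm{ has a nonzero eigenvalue at }x_0.\tag{$*$}
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item Assume $(*)$. Then $t(\pi_{x,v})\preceq t$ for all $x\in\Sigma$ in a Zariski neighborhood of $x_0$. If the span of $\T$ contains the entries of $e_t$, which is automatic when $n=1$, this holds for all $x\in\Sigma$.
\item Assume $(*)$, and assume that $v\nmid p$, that $\mc F$ is Galois at $w$, and that $t=t_w(\rho_{x_0})$. Then
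\[t(\pi_{x,v})=t_w(\rho_x)=t_w(\rho_{x_0})\]
for all $x\in\Sigma$ in a Zariski neighborhood of $x_0$.
\item In the situation of (b), let $\X$ be geometrically irreducible. Then $t_w(\rho_y)\preceq t$ for every $y\in\X(\Qp)$, with equality if $(r_y,\NN_y)$ is pure. In particular, if $\mc F$ is strongly $\Sigma$-generic and carries its family of Galois representations, the equalities of (b) hold for every $x\in\Sigma$.
\item Conversely, let $\mc F$ be full at $v$. If $t(\pi_{x,v})\preceq t$ for a single $x\in\Sigma$, then $(*)$ holds. So $(*)$ is then necessary for the conclusions of (a) and (b).
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1}. Assume $(*)$, and choose $j$ with $\Psi(\phi_t^j)(x_0)\ne0$. Let $U$ be the Zariski open set where this function does not vanish. If $x\in\Sigma\cap U$, then $\phi_t$ acts nontrivially on $V_x$, and hence on $\pi_{x,v}$. By Theorem \ref{thmop}(b), $t(\pi_{x,v})\preceq t$.

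\textit{Step 2}. Suppose the span of $\T$ contains the entries of $e_t$. Then $e_t$ acts as an idempotent on $V_x^{\oplus n}$, and
\[\Psi(\phi_t)(x)=\rk\big(e_t\,|\,V_x^{\oplus n}\big)\qquad(x\in\Sigma).\]
The dimensions of the spaces $\pi_{x,f}^{K_f}$ are bounded, by Bernstein's uniform admissibility theorem. So $\Psi(\phi_t)$ takes finitely many values on the dense set $\Sigma$, and is therefore a constant $\kappa\ge0$. If $(*)$ holds, then $\kappa>0$, as we see at any point of $\Sigma\cap U$. Thus $\pi_{x,v}(e_t)\ne0$ for every $x\in\Sigma$. This completes (a).

\textit{Step 3}. In the situation of (b), Lemma \ref{lemgal}(a) lets us shrink the neighborhood $U$ of $x_0$ so that $\rk\NN_y^j\ge\rk\NN_{x_0}^j$ for all $y\in U$ and all $j$. For $x\in\Sigma\cap U$ we have
\[t_w(\rho_x)\preceq t(\pi_{x,v})\preceq t=t_w(\rho_{x_0}).\]
By \eqref{eqtotal} the two ends are equal, which proves (b).

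\textit{Step 4}. In the situation of (c), $\Sigma\cap U$ meets the open set of Lemma \ref{lemgal}(b). So $t_\X=t$, and (c) follows from that lemma and Remark \ref{remgal}.

\textit{Step 5}. If $\mc F$ is full at $v$, then $\Psi(\phi_t)=\kappa$ is constant by Step 2. As an $\HH_{K_{f,v}}$-module, $V_x$ is a nonzero direct sum of copies of $\pi_{x,v}^{K_{f,v}}$. If $t(\pi_{x,v})\preceq t$, Theorem \ref{thmop}(a) gives $\kappa>0$. Hence $\Psi(\phi_t)(x_0)\neq0$, which proves (d).
\end{proof}

It remains to see that $(*)$ can be met at Eisenstein points. Let $P$ be any parabolic subgroup of $G$ over $F$, with Levi factor
\[M\cong GL_{m_1/E}\times\dotsb\times GL_{m_s/E}\times H.\]
Let $\xi_1,\dotsc,\xi_s,\sigma$ be automorphic representations of the factors, and put
\[\Pi=\Ind_{P(\A_F)}^{G(\A_F)}(\xi_1\boxtimes\dotsb\boxtimes\xi_s\boxtimes\sigma),\qquad t_0=t(\sigma_v)\oplus\bigoplus_i\big(t(\xi_{i,w})\oplus t((\xi_i^*)_w)\big).\]
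We call $x_0$ \emph{Eisenstein, induced from} $(\xi_1,\dotsc,\xi_s,\sigma)$, if $\rho_{x_0}$ is the direct sum of Galois representations attached, up to powers of the norm character, to $\sigma$, the $\xi_i$ and the $\xi_i^*$, and these satisfy local-global compatibility at $w$. Then $t_w(\rho_{x_0})=t_0$. The strongly $M$-Eisenstein points of \cite{Mu} are of this kind, with $s=m_1=1$, by \cite[Proposition 7.1(b)]{Mu}.

\begin{corollary}
\label{coreis}
Let $v\nmid p$. The operator $\phi_{t_0}$ has a nonzero eigenvalue on $\Pi_v^{K_{t_0}}$.

Let $\mc F$ be a Hecke family which is Galois at $w$, with $\X$ irreducible, $K_{f,v}\subset K_{t_0}$ and $\phi_{t_0}\in\T$. Let $x_0$ be Eisenstein, induced from $(\xi_1,\dotsc,\xi_s,\sigma)$, and suppose that $\phi_{t_0}$ has a nonzero eigenvalue at $x_0$. Then $t(\pi_{x,v})=t_0$ for all $x\in\Sigma$ in a Zariski neighborhood of $x_0$. If moreover $\X$ is geometrically irreducible, and $\mc F$ is strongly $\Sigma$-generic and carries its family of Galois representations, this holds for every $x\in\Sigma$.
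\end{corollary}

\begin{proof}
By Lemma \ref{lemind}, $\Pi_v$ has a constituent with the same class as the inducing representation. By (P1) its type is $t_0$. So $\tr\Pi_v(\phi_{t_0})>0$ by Theorem \ref{thmop}. The rest is Theorem \ref{thmmain}(b) and (c).
\end{proof}

To recover \cite[Theorem 10.1]{Mu}, take $K_v'=K_{t_0}$ and $\phi_v=\phi_{t_0}$ there, and let $u_v$ be any eigenvector with nonzero eigenvalue.

\end{document}
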